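\documentclass{imsart}

\RequirePackage{natbib}
\RequirePackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\startlocaldefs
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Cost}{\mathcal{C}}
\newcommand{\ml}{\mathfrak{m}}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\vectorize}{vec}
\endlocaldefs

\begin{document}

\begin{frontmatter}

\title{NP-hardness of posterior sampling for Bayesian matrix normal models}
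\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Posterior sampling for Bayesian matrix normal models}

\begin{abstract}
The matrix normal model with conjugate inverse-Wishart priors has a geodesically log-concave posterior whose mode is found efficiently by the flip-flop algorithm. We prove that sampling this posterior is NP-hard, as is approximating posterior probabilities, posterior means or the marginal likelihood. This holds with three observations, default priors and polynomially bounded data. The standard Gibbs sampler is shown to have an exponentially small spectral gap on some data sets. In contrast, the Gibbs sampler for the complex matrix normal model always mixes in time polynomial in the size and magnitude of the data.
\end{abstract}

\tableofcontents

\end{frontmatter}

\section{Introduction}

Matrix-valued observations occur in the study of relational data \citep{Hoff2011}, genomics \citep{Allen2010}, economic time series \citep{Wang2009} and wireless communication \citep{Werner2008}.
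An unrestricted covariance for such data is usually too large to estimate.
The matrix normal model \citep{Dawid1981} replaces it with the Kronecker product of a row covariance and a column covariance.

On the $d \times d$ symmetric positive-definite (SPD) matrices, let
\[
\mu_d(dA) = \det(A)^{-(d+1)/2} \prod_{i \le j} dA_{ij}
\]
be the invariant measure.
The Wishart distribution $\W_d(\nu, V)$ has $\mu_d$-density proportional to $\det(A)^{\nu/2} \exp[-\tr(V^{-1}A)/2]$.
For independent observations $Y_1, \ldots, Y_n \in \R^{p \times q}$ with row and column precision matrices $A$ and $B$, the Bayesian model is
\begin{subequations}
\label{eq:model}
\begin{align}
&\vectorize(Y_i) | A, B \sim N_{pq}(0, B^{-1} \otimes A^{-1})
\\
&A \sim \W_p(\nu_1, I), \quad B \sim \W_q(\nu_2, I) \quad \text{independently}
\end{align}
\end{subequations}
where $\nu_1 \ge p$ and $\nu_2 \ge q$ are integers.
The two covariance matrices therefore have inverse-Wishart priors, and other prior scale matrices reduce to the identity by a linear change of the data.
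The default degrees of freedom in \citet{Hoff2011} are $\nu_1 = p + 2$ and $\nu_2 = q + 2$.
With $m_1 = nq + \nu_1$ and $m_2 = np + \nu_2$, the posterior is
\begin{align}
\Pi(dA, dB)
= \frac{1}{\ml(Y)}
e^{-\frac{1}{2} \sum_{i} \tr(A Y_i B Y_i^T)}
\, \W_p(m_1, I)(dA) \, \W_q(m_2, I)(dB).
\label{eq:posterior}
\end{align}
The constant $\ml(Y)$ is the marginal likelihood up to a factor depending only on $n, p, q, \nu_1, \nu_2$.

This posterior and its relatives are routinely sampled with a Gibbs sampler \citep{Hoff2011, Gerard2015}, and geodesic Monte Carlo has been proposed as an alternative \citep{Simonis2025}.
Given $A_t$, the Gibbs sampler generates
\begin{subequations}
\label{eq:gibbs}
\begin{align}
&B_t | A_t \sim \W_q\Big( m_2, \big(I + \textstyle\sum_i Y_i^T A_t Y_i\big)^{-1} \Big)
\\
&A_{t+1} | B_t \sim \W_p\Big( m_1, \big(I + \textstyle\sum_i Y_i B_t Y_i^T\big)^{-1} \Big).
\end{align}
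\end{subequations}
Replacing each draw by its mean gives a regularized form of the flip-flop algorithm \citep{Dutilleul1999}, and this optimization side of the model is well understood.
The log-likelihood is concave along the geodesics $t \mapsto A^{1/2} e^{tX} A^{1/2}$, jointly in the two factors \citep{Wiesel2012}, and so is the log-density of $\Pi$ with respect to $\mu_p \otimes \mu_q$.
Flip-flop is a form of operator scaling \citep{Amendola2021}, which has polynomial-time guarantees for all inputs \citep{Garg2020}.
Near-optimal statistical and algorithmic guarantees hold for data drawn from the model \citep{Franks2021, He2026}.

In Euclidean space, log-concavity makes both optimization and sampling tractable, so it is natural to ask whether the polynomial-time theory of flip-flop extends to the Gibbs sampler or to some other sampler for $\Pi$.
We are not aware of an earlier answer in either direction.
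General results for sampling on manifolds do not provide one, since they assume nonnegative curvature \citep{Goyal2019}, a log-Sobolev inequality \citep{Gatmiry2022}, or curvature and dissipativity conditions \citep{Cheng2022}.
\citet{Talwar2019} showed that sampling can be NP-hard when optimization is easy, using nonconvex functions built for that purpose.

We answer the question for both real and complex data.
Our main result, Theorem~\ref{theorem:hard}, shows for every fixed $n \ge 3$ that it is NP-hard to tell whether the posterior is concentrated on $\{A_{11} > 3 A_{22}\}$ or on $\{A_{22} > 3 A_{11}\}$.
The ratio $A_{11}/A_{22}$ is identified, so the difficulty is unrelated to the scale ambiguity of the Kronecker product.
Posterior means and the marginal likelihood are also NP-hard to approximate, and no polynomial-time sampler exists unless $\mathrm{NP} = \mathrm{RP}$.
Without any complexity assumption, the spectral gap of \eqref{eq:gibbs} can be as small as $e^{-cp}$.
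In the complex model, the spectral gap is always at least $(1 + m_1 \norm{\sum_i Y_i^* Y_i}_2)^{-1}$.

The reduction follows the established plan of coupling two-phase gadgets so that they encode a maximum cut or a similar problem \citep{Dyer2002, Sly2010}.
The new ingredient is a two-phase gadget inside a geodesically log-concave density.
It comes from a failure of Pr\'ekopa's theorem within this model: integrating out real $2 \times 2$ blocks can leave a marginal density with two separated peaks.

Section~\ref{section:general} shows that the posterior can reproduce a general density on block diagonal matrices, and then specializes this density to prove the hardness results.
Section~\ref{section:gibbs} treats the Gibbs sampler for real and complex data.
Section~\ref{section:conclusion} describes the limits of the results and the questions that remain.

\section{General block density for matrix normal posteriors}
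\label{section:general}

Write $\norm{\cdot}_2$ and $\norm{\cdot}_F$ for the operator and Frobenius norms and $\preceq$ for the Loewner order.
In this section $p = q$ and $\nu_1 = \nu_2 = p + \nu_0$ for a fixed integer $\nu_0 \ge 0$, and $m = (n+1)p + \nu_0$ is the common value of $m_1$ and $m_2$.

Partition $1, \ldots, d$ into consecutive blocks.
Let $\D$ be the set of block diagonal SPD matrices and let $\mu_\D$ be the product of the invariant measures of the blocks.
For $Z \in \R^{d \times d}$, a positive integer $R$ and $\e = 1/R$, define the energy of an SPD matrix $A$ by
\[
E(A) = \tr(A^{-1} Z^T A Z) + \e \tr(A + A^{-1}).
\]
The general block density is
\begin{align}
\rho(dD) = \frac{1}{\zeta(Z)} e^{-E(D)/2} \mu_\D(dD), \qquad D \in \D,
\label{eq:general}
\end{align}
where $\zeta(Z)$ is the normalizing constant.

Let $Q$ be an integer with $Q \ge \max\{ d, R, \norm{Z}_F^2 \}$, and suppose that $n \ge 3$, $p \ge d$ and $m \ge Q^{72}$.
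Set $H = \lceil \sqrt{m} \rceil$ and $L = Q^7$, and let $\Delta$ be the $d \times d$ diagonal matrix equal to $j$ on the $j$th block.
Padding with zero rows and columns to size $p \times p$, define the data
\begin{align}
Y_1 = RH I_d \oplus 0, \quad Y_2 = RL \Delta \oplus 0, \quad Y_3 = RZ \oplus 0, \quad Y_i = 0 \text{ for } i > 3.
\label{eq:data}
\end{align}
The first observation ties $B$ to $A^{-1}$ on the leading coordinates, the second forces the block structure, and the third carries the energy.
Encoding a system of linear maps by a block scalar matrix and one further matrix is a classical device in the theory of matrix problems \citep{Belitskii2003}.
The link between such systems and the matrix normal likelihood was used by \citet{Derksen2021}.

\begin{theorem}
\label{theorem:general}
There is an absolute constant $Q_0$ such that the following holds for $Q \ge Q_0$ and the data \eqref{eq:data}.
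Let $D$ be the block diagonal part of the leading $d \times d$ submatrix of $RA$.
Then for every Borel set $\B \subseteq \D$,
\[
\Pi(D \in \B) \le \frac{3}{2} \rho(\B) + e^{-Q}.
\]
Moreover, $1/2 \le \ml(Y) / [K \zeta(Z)] \le 2$ for a constant $K$ which does not depend on $Z$.
\end{theorem}

\begin{proof}
All asymptotic notation refers to $Q \to \infty$ and is uniform in the other parameters.
We first integrate out $B$.
The exponential factor in \eqref{eq:posterior} involves only the leading $d \times d$ submatrices of $A$ and $B$, and such a submatrix of a $\W_p(m, I)$ matrix is $\W_d(m, I)$.
For the rest of the proof, $A$ denotes $R$ times the leading submatrix.
The Wishart Laplace transform shows that the integral over $B$ equals
\[
\det\left[ I + R( H^2 A + L^2 \Delta A \Delta + Z^T A Z ) \right]^{-m/2}.
\]
Taking a factor $\det(A)^{-m/2}$ out of this expression cancels the determinant in the Wishart density of $A$.
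Thus $\ml(Y)$ times the posterior law of $A$ equals $K_1 g \, d\mu_d$, where $K_1$ does not depend on $Z$ and
\begin{align*}
&g(A) = e^{T/2} \det(I + H^{-2} X)^{-m/2} e^{-\e \tr(A)/2},
\\
&X = A^{-1/2} (\e I + L^2 \Delta A \Delta + Z^T A Z) A^{-1/2},
\qquad T = L^2 \tr(\Delta^2) \le Q^{17}.
\end{align*}
Define
\begin{align}
F(A) = \tr(A^{-1} \Delta A \Delta) - \tr(\Delta^2)
= \frac{1}{2} \norm{ A^{-1/2} (A \Delta - \Delta A) A^{-1/2} }_F^2
\label{eq:F}
\end{align}
and $S = E + L^2 F$, so that $\tr(X) + \e \tr(A) = T + S(A)$.
Since $m \le H^2$ and $1 + \tr(C) \le \det(I + C) \le e^{\tr(C)}$ for $C \succeq 0$,
\[
e^{-S/2} \le g \le \phi(S),
\qquad
\phi(s) = e^{T/2} \left( 1 + \frac{T + s}{H^2} \right)^{-m/2}.
\]

Let $r = Q^3$.
For $0 \le s \le r$, we have $T + s \le \sqrt{H}$.
Since $1 - m/H^2 \le 2/H$ and $\log(1 + x) \ge x - x^2/2$ for $x \ge 0$,
\[
\log \phi(s) + \frac{s}{2} \le \frac{T + s}{H} + \frac{(T + s)^2}{4H^2} = o(1).
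\]
Hence $g = (1 + o(1)) e^{-S/2}$ on $\{ S \le r \}$.
For $s > r$, we use $r \le H^2 + T + r \le 2m$ and the monotonicity of $t \mapsto (1 + x/t)^t$ to get
\begin{align}
\phi(s)
\le \phi(r) \left( 1 + \frac{s - r}{2m} \right)^{-m/2}
\le 2 e^{-r/4} \left( \frac{s}{r} \right)^{-r/4}.
\label{eq:tail}
\end{align}

We next separate the off-diagonal blocks.
Write $A = D^{1/2} (I + J) D^{1/2}$, where $J$ is symmetric with zero diagonal blocks.
For fixed $D$ with blocks $D_b$ of size $d_b$, the map from $J$ to the off-diagonal blocks of $A$ has Jacobian $\prod_b \det(D_b)^{(d - d_b)/2}$.
Therefore
\begin{align}
\mu_d(dA) = \mu_\D(dD) \det(I + J)^{-(d+1)/2} \, dJ.
\label{eq:product}
\end{align}
Since $\Delta$ commutes with $D^{1/2}$, we have $F(A) = F(I + J)$.
Also $\norm{I + J}_2 \le \tr(I + J) = d$, and the values of $\Delta$ on different blocks differ by at least one.
So \eqref{eq:F} gives $F(A) \ge \norm{J}_F^2 / (2d^2)$, and in particular $\norm{J}_F \le Q^{-4}$ on $\{ S \le r \}$.

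Whenever $\norm{J}_F \le Q^{-4}$, we have $(1 - Q^{-4}) D \preceq A \preceq (1 + Q^{-4}) D$ and hence $E(D) = (1 + O(Q^{-4})) E(A)$.
The function
\[
\tilde{g}(A) = e^{-E(D)/2} \, e^{-L^2 F(I + J)/2} \, 1\{ \norm{J}_F \le Q^{-4} \}
\]
therefore satisfies
\begin{align}
\tilde{g} = (1 + o(1)) g \text{ on } \{ S \le r \},
\qquad
\tilde{g} \le e^{-S/4} \text{ everywhere}.
\label{eq:compare}
\end{align}
By \eqref{eq:product}, there is a constant $K_2$ not depending on $Z$ with
\begin{align}
\int_{\{ D \in \B \}} \tilde{g} \, d\mu_d = K_2 \zeta(Z) \rho(\B).
\label{eq:marginal}
\end{align}

Finally, we bound the contribution of $\{ S > r \}$.
If $S(A) \le s$, then the eigenvalues of $A$ lie in $[1/(Rs), Rs]$.
Bounding the entries of $A$ and the density of $\mu_d$ gives $\mu_d\{ S \le s \} \le (2Rs)^{2d^2}$ for $s \ge 1$.
On $\{ S > r \}$, both $g$ and $\tilde{g}$ are at most the right side of \eqref{eq:tail} at $s = S$.
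Summing over the sets $\{ 2^j r < S \le 2^{j+1} r \}$, each of their integrals over $\{S > r\}$ is at most
\[
2 e^{-r/4} \sum_{j \ge 0} 2^{-jr/4} (2^{j+2} R r)^{2d^2} \le e^{-r/5}.
\]
On the other hand, if every entry of $A - I$ is at most $Q^{-11}$ in absolute value, then $E = O(Q)$ and $L^2 F \le 1$.
These matrices lie in $\{ S \le r \}$ and have $\mu_d$-measure at least $\exp[-O(Q^2 \log Q)]$.
The total integrals of $g$ and $\tilde{g}$ are thus at least $\exp[-O(Q^2 \log Q)]$, and $\{ S > r \}$ carries a fraction at most $e^{-Q}$ of each.
Both claims now follow from \eqref{eq:compare} and \eqref{eq:marginal} with $K = K_1 K_2$.
\end{proof}

\subsection{Block densities with two wells}

We now specialize \eqref{eq:general} to blocks of sizes one and two.
Let $\lambda > 0$ and put
\[
\kappa = \frac{2}{15},
\qquad
\Gamma = \begin{pmatrix} 0 & \e \\ \kappa & 0 \end{pmatrix}.
\]
A $2 \times 2$ block $D$ attached to two scalar blocks $x, y > 0$ will have the energy
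\[
E_{x,y}(D) = \e \tr(D + D^{-1}) + x (D^{-1})_{11} + \frac{D_{22}}{y} + \lambda^2 \tr(D^{-1} \Gamma^T D \Gamma).
\]
Define $G(x, y) = \int \exp[-E_{x,y}(D)/2] \, \mu_2(dD)$.
The integrand is dominated by the integrable function $\exp[-\e \tr(D + D^{-1})/2]$, so $G$ is positive, bounded and continuous.
Attaching one block in each direction produces the potential
\[
f(x, y) = \log \sup_{x', y' > 0} [G(x', y') G(y', x')] - \log [G(x, y) G(y, x)].
\]
This function is continuous and symmetric, and its infimum is zero.
For suitable $\lambda$ and $R$, it is small only near two distinct points.

\begin{lemma}
\label{lemma:wells}
Let $U \subset (0, \infty)^2$ be a bounded open set containing $(2, 1/2)$ and $(1/2, 2)$.
There are a rational $\lambda > 0$ and a positive integer $R$ such that $\inf_{(x,y) \notin U} f(x, y) > 0$.
\end{lemma}

\begin{proof}
We begin with the limit $\e \to 0$.
Write $D_{12} = s \sqrt{D_{11} D_{22} / (1 + s^2)}$ with $s \in \R$.
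Then
\[
\mu_2(dD) = \frac{dD_{11}}{D_{11}} \frac{dD_{22}}{D_{22}} \, ds,
\qquad
(D^{-1})_{ii} = \frac{1 + s^2}{D_{ii}},
\qquad
D_{12} (D^{-1})_{12} = -s^2,
\]
and consequently
\[
\tr(D^{-1} \Gamma^T D \Gamma)
= (1 + s^2) \left( \kappa^2 \frac{D_{22}}{D_{11}} + \e^2 \frac{D_{11}}{D_{22}} \right) - 2 \kappa \e s^2.
\]
Substitute $D_{11} = e^u \xi^2 / \e$, $D_{22} = e^u \eta^2$ and $|s| = \xi \eta / \sqrt{\e}$, with $u \in \R$ and $\xi, \eta > 0$.
For each sign of $s$, the measure becomes $4 \e^{-1/2} du \, d\xi \, d\eta$.
The energy becomes
\begin{align*}
E_{x,y}
&= e^u \left( \xi^2 + \frac{\eta^2}{y} \right) + e^{-u} (\xi^2 + x \eta^2) + \lambda^2 (\xi^2 - \kappa \eta^2)^2
\\
&\quad + \e \left[ e^u \eta^2 + e^{-u} \left( \eta^2 + \frac{1}{\eta^2} + \frac{x + \e}{\xi^2} \right)
+ \lambda^2 \left( \frac{\kappa^2 \eta^2}{\xi^2} + \frac{\xi^2}{\eta^2} \right) \right].
\end{align*}
Let $E^0_{x,y}$ be the first line and let $G_0(x, y) = \int_{\R^3} \exp(-E^0_{x,y}/2) \, du \, d\xi \, d\eta$.
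The second line is positive and decreases to zero with $\e$.
By monotone convergence,
\begin{align}
\frac{\sqrt{\e}}{2} G(x, y) \uparrow G_0(x, y) \quad \text{as } \e \downarrow 0.
\label{eq:monotone}
\end{align}
Put $\Psi_\lambda(x, y) = \pi^{-4} G_0(x, y) G_0(y, x)$.
It suffices to prove that for all sufficiently small $\lambda > 0$,
\begin{align}
\sup_{(x, y) \notin U} \Psi_\lambda(x, y) < \Psi_\lambda(2, 1/2).
\label{eq:strict}
\end{align}
Indeed, fix such a rational $\lambda$.
By \eqref{eq:monotone}, the function $\e G(x,y) G(y,x) / (4\pi^4)$ lies below $\Psi_\lambda$ everywhere and converges to it at $(2, 1/2)$.
It then satisfies \eqref{eq:strict} for large $R$, which is the assertion of the lemma.

Let $t = xy$ and let $\E_t$ denote expectation under the probability density on $\R^3$ proportional to
\[
\exp\left[ -\frac{1}{2} (e^u + e^{-u}) \xi^2 - \frac{1}{2} (e^u / t + e^{-u}) \eta^2 \right].
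\]
Integrating over $\xi$ and $\eta$ shows that its normalizing constant is $\pi^2 t^{1/4} \psi(t)$, where
\[
\psi(t) = \frac{1}{\pi} \int_{\R} \left[ \cosh(u) \cosh\left( u - \tfrac{1}{2} \log t \right) \right]^{-1/2} du.
\]
This is the inner product of a unit vector in $L^2(\R)$ with one of its translates.
Hence $\psi$ is continuous, $\psi(1) = 1$, $\psi(t) < 1$ for $t \ne 1$, and $\psi(t) \to 0$ as $t \to 0$ or $t \to \infty$.
Replacing $\eta$ by $\eta / \sqrt{x}$ in $G_0(x, y)$ and by $\eta / \sqrt{y}$ in $G_0(y, x)$ gives
\begin{align}
\Psi_\lambda(x, y) = \psi(t)^2 \, \E_t\big[ e^{-\lambda^2 q_x / 2} \big] \, \E_t\big[ e^{-\lambda^2 q_y / 2} \big],
\qquad
q_x = \left( \xi^2 - \frac{\kappa \eta^2}{x} \right)^2.
\label{eq:Psi}
\end{align}

When $t = 1$, the variables $\xi$ and $\eta$ are independent $N(0, 1/(2\cosh u))$ given $u$.
So $\E_1 \xi^4 = \E_1 \eta^4 = 3 \beta$, where $\beta = \E_1 [\xi^2 \eta^2] \in (0, \infty)$.
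Expanding the squares and using $1/(3\kappa) = 5/2$,
\[
V(x) := \E_1 [q_x + q_{1/x}]
= V(2) + 3 \beta \kappa^2 \left( x + \frac{1}{x} - \frac{5}{2} \right)^2.
\]
The only minimizers of $V$ are $2$ and $1/2$.
By \eqref{eq:Psi} and dominated convergence, $-2 \lambda^{-2} \log \Psi_\lambda(2, 1/2) \to V(2)$ as $\lambda \to 0$.

Suppose \eqref{eq:strict} fails along a sequence $\lambda_j \to 0$.
Choose $(x_j, y_j) \notin U$ with $\Psi_{\lambda_j}(x_j, y_j) \ge e^{-\lambda_j^3} \Psi_{\lambda_j}(2, 1/2)$ and set $t_j = x_j y_j$.
Then $\psi(t_j) \to 1$ by \eqref{eq:Psi}, so $t_j \to 1$ and the densities defining $\E_{t_j}$ converge pointwise.
Pass to a subsequence along which $x_j \to x \in [0, \infty]$, so that $y_j \to 1/x$.
Using $\psi \le 1$ and $-\log z \ge 1 - z$ in \eqref{eq:Psi},
\[
\limsup_{j \to \infty} \E_{t_j}\left[
\frac{1 - e^{-\lambda_j^2 q_{x_j}/2}}{\lambda_j^2/2}
+ \frac{1 - e^{-\lambda_j^2 q_{y_j}/2}}{\lambda_j^2/2}
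\right] \le V(2).
\]
If $x$ is $0$ or $\infty$, the integrand tends to infinity almost everywhere, contradicting Fatou's lemma.
Otherwise Fatou's lemma gives $V(x) \le V(2)$, so $x \in \{ 2, 1/2 \}$.
Then $(x_j, y_j) \in U$ for large $j$, which is again a contradiction.
\end{proof}

\subsection{Block densities with many coupled wells}
\label{section:coupled}

The two wells will represent the two values of a binary variable.
For $\sigma \in \{ -1, 1 \}^N$, define $a^\sigma \in \R^{2N}$ by $a^\sigma_{2v-1} = 2^{\sigma_v}$ and $a^\sigma_{2v} = 2^{-\sigma_v}$.
For a $2N \times 2N$ matrix $w$ of nonnegative integers with zero diagonal, define the cost
\[
\Cost(\sigma) = \sum_{i,j} w_{ij}^2 \frac{a_i^\sigma}{a_j^\sigma},
\qquad
\Cost_* = \min_\sigma \Cost(\sigma).
\]
Say that $(i, j)$ touches $v$ if $i$ or $j$ belongs to $\{ 2v - 1, 2v \}$.
Let $W_v$ be a positive integer no smaller than the sum of $w_{ij}^2$ over the pairs touching $v$, and let $W = \sum_v W_v$.
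Then $N \le W$ and $\sum_{i,j} w_{ij}^2 \le W$.

Fix $\theta \in (0, 1/3)$ and make the following choices, which depend only on $\theta$.
\begin{enumerate}
\item Choose open intervals $I_1 \ni 2$ and $I_{-1} \ni 1/2$ inside $(1/4, 4)$ such that $|x/y - 2^{s - s'}| \le \theta$ for all $s, s' \in \{-1, 1\}$, $x \in I_s$ and $y \in I_{s'}$.
Let $U_s = I_s \times I_{-s}$ and $U = U_1 \cup U_{-1}$.
Then $x > 3y$ on $U_1$ and $y > 3x$ on $U_{-1}$.
\item Take $\lambda$ and $R$ from Lemma~\ref{lemma:wells}, and an integer $M$ with $Mf \ge 2$ outside $U$.
Since $f$ is symmetric with infimum zero, the open sets $U'_s = U_s \cap \{ Mf < \theta \}$ are nonempty.
\item Let $\omega$ be the probability measure on $(0, \infty)^2$ with density proportional to $(xy)^{-1} \exp[ -\e (x + x^{-1} + y + y^{-1})/2 ]$.
Take a positive integer $k$ with $\omega(U'_s) \ge e^{-\theta k^2}$ for $s = \pm 1$.
\end{enumerate}

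The matrix $D$ begins with $2N$ scalar blocks $a_1, \ldots, a_{2N}$.
For each $v$, we add $M k^2 W_v$ blocks of size two attached to $(2v - 1, 2v)$ and the same number attached to $(2v, 2v - 1)$.
Between scalar blocks, set $Z_{ij} = k w_{ij}$.
For a block $b$ attached to $(i, j)$, set
\[
Z_{ib} = (1, 0), \qquad Z_{bj} = (0, 1)^T, \qquad Z_{bb} = \lambda \Gamma.
\]
All other blocks of $Z$ are zero.
Then $d = 2N + 4Mk^2 W$ and $\norm{Z}_F^2 = O(W)$.
In Theorem~\ref{theorem:general} we may therefore take $Q = C_0 W$ for an integer $C_0$ depending only on $\theta$.

\begin{lemma}
\label{lemma:spins}
There is a constant $K_3$, depending on $\theta, N, W_1, \ldots, W_N$ but not on $w$, such that
\begin{align}
\left| \log \frac{\zeta(Z)}{K_3} + \frac{k^2 \Cost_*}{2} \right| \le 3 \theta k^2 W.
\label{eq:partition}
\end{align}
If $\Cost(\sigma) \ge \Cost_* + 40 \theta W$ whenever $\sigma_1 = -s$, then
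\begin{align}
\rho\big( (a_1, a_2) \notin U_s \big) \le e^{-16 \theta W}.
\label{eq:selected}
\end{align}
If instead $N = 1$ and $w = 0$, then $\rho(a_1 > a_2) = 1/2$ and $\rho( (a_1, a_2) \notin U ) \le e^{-W}$.
\end{lemma}

\begin{proof}
For block diagonal $D$,
\[
\tr(D^{-1} Z^T D Z) = \sum_{b, b'} \tr( D_{b'}^{-1} Z_{bb'}^T D_b Z_{bb'} ).
\]
Integrating out a block attached to $(i, j)$ thus gives exactly $G(a_i, a_j)$.
The law of $a$ under $\rho$ is $\Xi^{-1} e^{-k^2 \Ham} d\omega^{\otimes N}$, where
\[
\Ham(a) = M \sum_{v} W_v f(a_{2v-1}, a_{2v}) + \frac{1}{2} \sum_{i,j} w_{ij}^2 \frac{a_i}{a_j},
\]
and $\zeta(Z) = K_3 \Xi$ with $K_3$ as in the statement.

Call $\sigma$ compatible with $a$ if $(a_{2v-1}, a_{2v}) \notin U_{-\sigma_v}$ for every $v$.
Every $a$ has a compatible $\sigma$, and we claim that compatibility implies
\begin{align}
\Ham(a) \ge \frac{\Cost(\sigma)}{2} - \theta W.
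\label{eq:lower}
\end{align}
Call $v$ bad if $(a_{2v-1}, a_{2v}) \notin U$.
A term $w_{ij}^2 a_i / (2 a_j)$ touching no bad $v$ is within $\theta w_{ij}^2$ of its value at $a^\sigma$.
The terms touching a given bad $v$ are nonnegative, and their values at $a^\sigma$ sum to at most $2 W_v \le M W_v f(a_{2v-1}, a_{2v})$.
This proves \eqref{eq:lower}.

For a minimizer $\sigma$ of $\Cost$, we have $\Ham \le \Cost_*/2 + 2\theta W$ on $\prod_v U'_{\sigma_v}$, and this set has measure at least $e^{-\theta k^2 W}$.
Together with \eqref{eq:lower}, this gives
\[
e^{-k^2 (\Cost_*/2 + 3 \theta W)} \le \Xi \le e^{-k^2 (\Cost_*/2 - \theta W)}
\]
and proves \eqref{eq:partition}.

If $(a_1, a_2) \notin U_s$, some compatible $\sigma$ has $\sigma_1 = -s$.
Under the stated condition, \eqref{eq:lower} gives $\Ham(a) \ge \Cost_*/2 + 19 \theta W$, and \eqref{eq:selected} follows from the lower bound on $\Xi$.
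When $N = 1$ and $w = 0$, the density of $(a_1, a_2)$ is symmetric, $\Cost_* = 0$ and $\Ham \ge 2W$ outside $U$.
The last claim follows since $2 - 3\theta \ge 1$.
\end{proof}

\subsection{Hardness of Bayesian matrix normal inference}

We use the inapproximability of maximum cut in graphs of bounded degree \citep{Berman1999, Alimonti2000} in the following form.
For a graph with $N_0$ vertices, $e_0$ edges and maximum degree at most three, let $u_*$ be the least number of edges left uncut by a bipartition.
There is a rational $\alpha \in (0, 1)$ such that, given the graph and an integer $0 \le \tau \le e_0$, it is NP-hard to distinguish
\begin{align}
u_* \le \tau \qquad \text{from} \qquad u_* \ge \tau + \alpha N_0.
\label{eq:maxcut}
\end{align}
Combining this with Theorem~\ref{theorem:general} gives the main result of the paper.

\begin{theorem}
\label{theorem:hard}
Fix integers $n \ge 3$ and $\nu_0 \ge 0$, and consider the model \eqref{eq:model} with $p = q$ and $\nu_1 = \nu_2 = p + \nu_0$.
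Let the input be matrices $Y_1, \ldots, Y_n$ whose entries are fractions with numerators and denominators at most $p$ in absolute value.
Each of the following tasks is NP-hard.
\begin{enumerate}
\item[(a)] Decide which of the events $\{ A_{11} > 3 A_{22} \}$ and $\{ A_{22} > 3 A_{11} \}$ has posterior probability at least $1 - \exp(-p^{1/100})$, given that one of them does.
\item[(b)] Decide which of the posterior means of $A_{11}$ and $A_{22}$ is larger, given that one is more than twice the other.
\item[(c)] Approximate the marginal likelihood within a factor $\exp(p^{1/100})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take an instance of \eqref{eq:maxcut}, where we may assume that $N_0$ is large, and label its vertices $3, \ldots, N$ with $N = N_0 + 2$.
Add vertices $1$ and $2$ and join each of them to every original vertex by an edge of weight $4$.
Join $1$ to $2$ by an edge of weight $\ell^2$, where
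\[
\ell = \left\lfloor \sqrt{4 N_0 + \tau + \alpha N_0/2 - e_0} \right\rfloor,
\qquad
2 N_0 \le \ell^2 \le 5 N_0.
\]
The original edges have weight one.

Among bipartitions $\sigma$ with $\sigma_1 \ne \sigma_2$, the least uncut weight is $4N_0 + u_*$.
If $\sigma_1 = \sigma_2$ and $j$ original vertices share this sign, the uncut weight is at least $\ell^2 + 8j + e_0 - 3j$.
The least uncut weight with $\sigma_1 = \sigma_2$ is therefore attained at $j = 0$ and equals
\[
\ell^2 + e_0 = 4 N_0 + \tau + \alpha N_0 / 2 - O(\sqrt{N_0}).
\]
So $\sigma_1 \ne \sigma_2$ is better by at least $\alpha N_0/4$ in the first case of \eqref{eq:maxcut}, and $\sigma_1 = \sigma_2$ is better by at least $\alpha N_0/4$ in the second.

For an edge of weight $h^2$ joining $v < v'$, set $w_{2v-1, 2v'} = w_{2v', 2v-1} = h$.
Its contribution to $\Cost(\sigma)$ is
\[
h^2 \left( 2^{\sigma_v + \sigma_{v'}} + 2^{-\sigma_v - \sigma_{v'}} \right)
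= h^2 \left( 2 + \frac{9}{4} 1\{ \sigma_v = \sigma_{v'} \} \right).
\]
Also set $w_{4,3} = \ell$, which contributes $\ell^2 4^{-\sigma_2}$, and let the other entries of $w$ be zero.
Any $\sigma$ with $\sigma_2 = -1$ then costs $15 \ell^2 / 4$ more than $-\sigma$.
With the smallest admissible $W_v$, we have $W \le 2 \sum_{i,j} w_{ij}^2 \le 68 N_0$.
Fix $\theta = \alpha / 6000$, so that $\alpha N_0 / 2 \ge 40 \theta W$.

Let $s = -1$ in the first case of \eqref{eq:maxcut} and $s = 1$ in the second.
We have shown that $\Cost(\sigma) \ge \Cost_* + 40 \theta W$ whenever $\sigma_1 = -s$.
Writing $\Cost_0 = \Cost(1, 1, -1, \ldots, -1)$, we also have
\begin{align}
\Cost_* \le \Cost_0 - 40 \theta W \text{ if } s = -1,
\qquad
\Cost_* = \Cost_0 \text{ if } s = 1.
\label{eq:threshold}
\end{align}

Build $Z$ as in Section~\ref{section:coupled}, take $Q = C_0 W$ and $p = Q^{72}$, and form the data \eqref{eq:data}.
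Since $\theta, \lambda, R, M, k, C_0$ are absolute rational constants, this takes polynomial time.
The numerators and denominators of the entries are $O(\sqrt{p})$, so the data form a valid input for large $N_0$.
Note that $p^{1/100} = o(W)$.

Let $\mathcal{G}$ be the event $(R A_{11}, R A_{22}) \in U_s$.
Theorem~\ref{theorem:general} and \eqref{eq:selected} give
\[
\Pi(\mathcal{G}^c) \le \frac{3}{2} e^{-16 \theta W} + e^{-Q} \le \exp(-p^{1/100}).
\]
On $\mathcal{G}$ we have $A_{11} > 3 A_{22}$ if $s = 1$, and $A_{22} > 3 A_{11}$ if $s = -1$.
This proves (a).

For (b), suppose $s = 1$; the other case is the same with the indices exchanged.
By \eqref{eq:gibbs}, $A_{22}$ is conditionally a $\chi^2_m$ variable times a factor at most one, so $\E_\Pi A_{22}^2 \le (m+1)^2$.
The Cauchy--Schwarz inequality gives $\E_\Pi [A_{22} 1_{\mathcal{G}^c}] = o(1)$.
Since $R A_{22} > 1/4$ on $\mathcal{G}$, we also have $\E_\Pi A_{22} \ge 1/(5R)$.
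Hence
\[
\E_\Pi A_{11} \ge 3 \E_\Pi [A_{22} 1_{\mathcal{G}}] = 3 \E_\Pi A_{22} - o(1) > 2 \E_\Pi A_{22}.
\]

For (c), let $Y^0$ be the data obtained by replacing $w$ with zero while keeping $W_1, \ldots, W_N$, $Q$ and $p$.
The constants $K$ and $K_3$ are the same for $Y$ and $Y^0$.
By Theorem~\ref{theorem:general} and \eqref{eq:partition},
\[
\left| \log \frac{\ml(Y^0)}{\ml(Y)} - \frac{k^2 \Cost_*}{2} \right| \le 6 \theta k^2 W + \log 4.
\]
Approximations to the two marginal likelihoods give this log ratio up to an error $2 p^{1/100} = o(W)$.
By \eqref{eq:threshold}, comparing the result with $k^2 (\Cost_0/2 - 10 \theta W)$ determines $s$.
\end{proof}

A single approximate posterior draw solves task (a) with probability bounded away from $1/2$.
Since $\mathrm{NP} \subseteq \mathrm{BPP}$ implies $\mathrm{NP} = \mathrm{RP}$ \citep{Ko1982}, even one bit of a posterior sample is hard to produce.

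\begin{corollary}
Unless $\mathrm{NP} = \mathrm{RP}$, no randomized polynomial-time algorithm outputs, on every input of Theorem~\ref{theorem:hard}, a bit whose law is within total variation distance $1/3$ of the posterior law of $1\{ A_{11} > A_{22} \}$.
\end{corollary}

The posterior mode is easy to find on the same inputs, by a standard contraction argument.
The density of $\Pi$ with respect to $\mu_p \otimes \mu_q$ vanishes at infinity, so it has a maximizer, which is a fixed point of the flip-flop iteration.
Let $\delta(A, A')$ be the least $\delta \ge 0$ with $A \preceq (1 + \delta) A'$ and $A' \preceq (1 + \delta) A$.
Write $\Phi(A) = \sum_i Y_i^T A Y_i$ and $\Lambda = \norm{\Phi(I)}_2$.
All iterates and fixed points satisfy $A \preceq m_1 I$, and for such $A, A'$,
\[
I + \Phi(A) \preceq \left( 1 + \frac{m_1 \Lambda}{1 + m_1 \Lambda} \delta(A, A') \right) (I + \Phi(A')).
\]
Inversion and the second half of the iteration do not increase $\delta$.
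So the mode is unique, and flip-flop contracts toward it by the factor $m_1 \Lambda / (1 + m_1 \Lambda)$.
Started from $m_1 I$, its initial distance is at most $m_2 \sum_i \norm{Y_i}_2^2$, and polynomially many iterations suffice.

\section{Convergence of the Gibbs sampler}
\label{section:gibbs}

The marginal chain $(A_t)_t$ of the Gibbs sampler is reversible, and its Markov operator is positive semidefinite \citep{Liu1994}.
Its spectral gap is
\begin{align}
\gap = \inf_h \frac{\E_\Pi [\Var( h(A) | B )]}{\Var_\Pi(h(A))},
\label{eq:gap}
\end{align}
where the infimum is over bounded real functions with positive variance.

\subsection{Slow mixing for real data in large problem sizes}

One double well is enough to trap the sampler, with no complexity assumption.

\begin{theorem}
\label{theorem:slow}
Fix $\nu_0 \ge 0$ and let $p = q$ and $\nu_1 = \nu_2 = p + \nu_0$.
There are $c, C > 0$ such that, for infinitely many $p$, some data set with $n \le p^C$ and entries bounded by $p^C$ has $\gap \le e^{-cp}$.
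For each fixed $n \ge 3$ and infinitely many $p$, some data set with entries bounded by $p$ has $\gap \le \exp(-p^{1/100})$.
\end{theorem}

\begin{proof}
Use the construction of Section~\ref{section:coupled} with $\theta = 1/4$, $N = 1$, $w = 0$, a large integer $W_1 = W$ and $Q = C_0 W$.
For the first claim take $p = d$ and $n = Q^{72}$, and for the second take $p = Q^{72}$.
In both cases it suffices to show that $\gap = O(e^{-W})$.

Let $h(A) = 1\{ A_{11} > A_{22} \}$.
By Theorem~\ref{theorem:general} and Lemma~\ref{lemma:spins}, each value of $h$ has posterior probability at most $3/4 + e^{-Q}$, so $\Var_\Pi(h(A)) \ge 1/7$ for large $W$.

Draw $B$ from the posterior, and draw $A$ and $A'$ independently from the conditional distribution $\W_p(m, \Sigma)$ given $B$.
The numerator in \eqref{eq:gap} is the probability that $h(A) = 1$ and $h(A') = 0$.
On this event, either $(R A_{11}, R A_{22}) \notin U$ or
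\begin{align}
\frac{A_{11} A'_{22}}{A_{22} A'_{11}} > 3.
\label{eq:jump}
\end{align}
The first alternative has probability at most $(3/2) e^{-W} + e^{-Q}$.
For $i = 1, 2$, the variables $A_{ii}/\Sigma_{ii}$ and $A'_{ii}/\Sigma_{ii}$ are $\chi^2_m$.
If all four lie in $[0.8m, 1.2m]$, then the ratio in \eqref{eq:jump} is at most $9/4$.
The Chernoff bound $\Pr(|\chi^2_m - m| > m/5) \le 2e^{-m/200}$ therefore gives
\[
\gap \le 7 \left( \frac{3}{2} e^{-W} + e^{-Q} + 8 e^{-m/200} \right) = O(e^{-W}).
\qedhere
\]
\end{proof}

\subsection{Rapid mixing for complex data}

In signal processing, the observations are often circular complex Gaussian \citep{Werner2008}.
Then $A$ and $B$ are Hermitian, and $Y_i \in \CC^{p \times q}$ has density
\[
\pi^{-pq} \det(A)^q \det(B)^p \exp[ -\tr(A Y_i B Y_i^*) ].
\]
Let $\mathcal{CW}_p(\nu, V)$ be the law of $\sum_{j=1}^\nu z_j z_j^*$ for independent circular complex Gaussian vectors with covariance $V$.
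We use the independent priors $\mathcal{CW}_p(\nu_1, I)$ and $\mathcal{CW}_q(\nu_2, I)$.
The posterior and the Gibbs sampler are given by \eqref{eq:posterior} and \eqref{eq:gibbs} with complex Wishart distributions, conjugate transposes, and no factor $1/2$ in the exponent.

We use the $L^2$ estimate of \citet[Section 2.2]{Hormander1965}.
Suppose $\phi$ is smooth on a finite-dimensional complex Euclidean space and $\phi(z) - \norm{z}_2^2$ is plurisubharmonic.
If $P$ is the orthogonal projection of $L^2(e^{-\phi})$ onto its holomorphic functions, then every smooth $g \in L^2(e^{-\phi})$ satisfies
\begin{align}
\int |g - Pg|^2 e^{-\phi} \le \int \sum_j \left| \frac{\partial g}{\partial \bar{z}_j} \right|^2 e^{-\phi}.
\label{eq:hormander}
\end{align}
The use of circular symmetry to turn \eqref{eq:hormander} into a variance bound comes from the proof by \citet{Cordero2005} of the complex Pr\'ekopa theorem of \citet{Berndtsson1998}.
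Related arguments have recently given Poincar\'e inequalities for planar Coulomb gases \citep{Chafai2026, Boursier2026}.
The passage from a Poincar\'e inequality to a two-block sampler parallels the result for the proximal sampler in \citet{Chen2022}.

\begin{theorem}
\label{theorem:complex}
In the complex model, for all $n, p, q$, integers $\nu_1 \ge p$ and $\nu_2 \ge q$, and all data,
\[
\gap \ge \frac{1}{1 + m_1 \Lambda},
\qquad
\Lambda = \Big\lVert \sum_i Y_i^* Y_i \Big\rVert_2.
\]
If $A_0 \sim \mathcal{CW}_p(m_1, I)$, then the total variation distance from the law of $(A_t, B_t)$ to $\Pi$ is at most
\[
\left[ 1 + \Lambda (p m_1 + q m_2) \right]^{q m_2 / 2} \exp\left( -\frac{t}{1 + m_1 \Lambda} \right).
\]
\end{theorem}

\begin{proof}
The posterior is the law of $(U^* U, V V^*)$ when $U \in \CC^{m_1 \times p}$ and $V \in \CC^{q \times m_2}$ have density proportional to $e^{-\phi}$, where
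\[
\phi(U, V) = \norm{U}_F^2 + \norm{V}_F^2 + \sum_i \norm{U Y_i V}_F^2.
\]
The last term is a sum of squared moduli of holomorphic functions, so it is plurisubharmonic and \eqref{eq:hormander} applies.

For a bounded real function $h$, let $g(V) = \E[ h(A) | B = V V^* ]$.
The conditional law of $A$ is $\mathcal{CW}_p(m_1, \Omega^{-1})$, where $\Omega = I + X X^*$ and $X = (Y_1 V, \ldots, Y_n V)$, so $g$ is bounded and smooth.
Multiplying $(U, V)$ by a complex number of modulus one preserves $\phi$, $g$ and the space of holomorphic functions.
Hence $Pg$ is invariant under these rotations.
Being entire, it is constant and equals $\E g$.
Since $g$ is real, \eqref{eq:hormander} becomes
\begin{align}
\Var(g) \le \frac{1}{4} \E \norm{\nabla g}_F^2,
\label{eq:poincare}
\end{align}
where $\nabla$ is the real gradient.

Let a dot denote the derivative in a direction $\dot{V}$.
Differentiating the Wishart density gives $\dot{g} = -\Cov( h(A), \tr(A \dot{\Omega}) | B )$ with $\dot{\Omega} = X \dot{X}^* + \dot{X} X^*$.
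For every $V$, we have $\norm{\Omega^{-1/2} X}_2 \le 1$ and $\norm{\Omega^{-1/2}}_2 \le 1$.
Therefore
\[
\Var( \tr(A \dot{\Omega}) | B )
= m_1 \big\lVert \Omega^{-1/2} \dot{\Omega} \Omega^{-1/2} \big\rVert_F^2
\le 4 m_1 \big\lVert \dot{X} \big\rVert_F^2
\le 4 m_1 \Lambda \big\lVert \dot{V} \big\rVert_F^2.
\]
By the Cauchy--Schwarz inequality, $\norm{\nabla g}_F^2 \le 4 m_1 \Lambda \Var(h(A) | B)$.
Combining this with \eqref{eq:poincare},
\[
\Var(h(A)) = \Var(g) + \E [\Var(h(A) | B)] \le (1 + m_1 \Lambda) \E [\Var(h(A) | B)],
\]
which proves the bound on the gap.

The density of $A_0$ with respect to the posterior law of $A$ is
\[
\ml(Y) \det\Big(I + \sum_i Y_i^* A Y_i\Big)^{m_2} \le (1 + \Lambda \tr A)^{q m_2},
\]
because $\ml(Y) \le 1$.
Its squared $L^2$ norm is thus at most $\E (1 + \Lambda \tr A_0)^{q m_2}$.
The variable $\tr A_0$ is Gamma with shape $p m_1$ and scale one, so its $j$th moment is at most $(p m_1 + j)^j$.
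By Minkowski's inequality, the squared norm is at most $[1 + \Lambda(p m_1 + q m_2)]^{q m_2}$.
The Markov operator is positive semidefinite, so the gap bound gives the claimed distance for $A_t$.
The same bound holds for $(A_t, B_t)$ because $B_t$ is drawn from its exact conditional distribution.
\end{proof}

\section{Conclusion and Future Directions}
\label{section:conclusion}

Bayesian inference in the real matrix normal model is NP-hard, although the priors are conjugate, the posterior is geodesically log-concave and its unique mode is easy to compute.
For practitioners, this means that fast convergence of flip-flop on a data set does not certify fast mixing of the Gibbs sampler.
Unless $\mathrm{NP} = \mathrm{RP}$, no other sampler can have a polynomial guarantee for all data.
The difficulty is specific to the real model, since the same numerical data give a rapidly mixing Gibbs sampler under the complex model.

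The lower bounds are worst-case and asymptotic.
The hard data are far from typical samples of the model, the exponents have not been optimized, and the constants in Lemma~\ref{lemma:wells} come from a limiting argument and are not explicit.

Several questions remain.
Our construction needs three observations, which leaves the cases $n = 1$ and $n = 2$ open.
It would be useful to have a checkable condition on real data that guarantees rapid mixing, and the expansion conditions of \citet{Franks2021} are a natural candidate.
The complexity of inference under the improper invariant priors of \citet{Gerard2015} is also not addressed by our proofs.

\end{document}
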